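\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.05in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\dist}{dist}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\aP}{\overline{\mathbb P}}
\newcommand{\aE}{\overline{\mathbb E}}
\newcommand{\calF}{\mathcal F}
\newcommand{\calE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title[Sharp mixing conditions for subadditive theorems]
{Sharp Mixing Conditions for Time-Dependent Subadditive Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

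\begin{abstract}
We show that subadditive travel times in a time-dependent environment satisfy a weak law of large numbers whenever the environment is strongly mixing in time, with no mixing rate and no moment hypothesis. The strong law holds if the mixing coefficients are $O(1/\log\log s)$, and this rate is optimal. For uniformly mixing environments the strong law needs no rate.
\end{abstract}

\maketitle

\section{Introduction and Main Results}\label{S1}

The subadditive ergodic theorems of Kingman \cite{Kin} and Liggett \cite{Lig} produce asymptotic speeds for growth processes in static random media. They rest on the inequality $X_{m,n}\le X_{m,k}+X_{k,n}$ for the travel time $X_{m,n}$ from $m$ to $n$. If the medium evolves, the second leg of this journey begins at a random time, and stationarity no longer determines its law. The traveler may, for instance, tend to arrive just when conditions are bad. We ask how much decorrelation in time is needed to obtain a speed nevertheless.

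Our setting is that of Zhang and Zlato\v s \cite{ZZ}. A probability space $(\Omega,\calF,\bbP)$ carries an increasing family $\{\calF_t^-\}_{t\ge0}$ and a decreasing family $\{\calF^+_t\}_{t\ge0}$ of sub-$\sigma$-algebras, which describe the environment before and after time $t$. For $t\ge0$ and integers $n>m\ge0$, the random variable $X^t_{m,n}:\Omega\to[0,\infty)$ is the travel time from $m$ to $n$ with departure at time $t$. Keeping the numbering from \cite{ZZ}, we assume the following for all such $t,m,n$.
\begin{enumerate}
\item[(1)] $X^t_{m,n}\le X^t_{m,k}+X_{k,n}^{t+X^t_{m,k}}$ whenever $m<k<n$;
\smallskip
\item[(3)] the law of the sequence $(X^t_{m,m+k})_{k\ge1}$ does not depend on $(t,m)$;
\smallskip
\item[(4)] $\{X^t_{m,n}\le s\}\in\calF_t^+\cap\calF^-_{t+s}$ for all $s\ge0$;
\smallskip
\item[(6)] $X^t_{m,n}\le X^{t+s}_{m,n}+s$ for all $s\in[C,C+c]$, where $C\ge0$ and $c>0$ are fixed.
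\end{enumerate}
Dependence in time is measured by the strong and the uniform mixing coefficients
\[
\alpha(s):=\sup\big|\bbP[E\cap F]-\bbP[E]\bbP[F]\big|\qquad\text{and}\qquad
\phi(s):=\sup\big|\bbP[F|E]-\bbP[F]\big|,
\]
with suprema over $t\ge0$ and $(E,F)\in\calF_t^-\times\calF^+_{t+s}$ with $\bbP[E]>0$. Clearly $\alpha\le\phi$.

It is proved in \cite{ZZ} that $X^0_{0,n}/n$ converges almost surely to a constant if $X^0_{0,1}$ is integrable and the range of dependence is finite (see \cite[Lemma 6.7]{BIN} for a precursor). For an infinite range, \cite[Theorem 1.2]{ZZ} requires $X^0_{0,1}$ to be bounded. It gives convergence in probability when $\phi(s)\to0$, and almost sure convergence when $\phi$ decays polynomially. These results are applied to homogenization in \cite{ZZ2}, and we know of no later improvement of them. Uniform mixing is restrictive in an infinite medium: it fails even when the edges of a lattice are refreshed independently (see Example \ref{E}).

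Our first result needs only strong mixing, and no integrability.

\begin{theorem}\label{T1}
Assume (1), (3), (4), (6), and $\lim_{s\to\infty}\alpha(s)=0$. Then there is a constant $\mu\in[0,\infty)$ such that
\[
\lim_{n\to\infty}\frac{X^0_{0,n}}n=\mu\quad\text{in probability}\qquad\text{and}\qquad
\limsup_{n\to\infty}\frac{X^0_{0,n}}n=\mu\quad\text{almost surely.}
\]
\end{theorem}

Only rare, unusually fast journeys can therefore prevent almost sure convergence. The second result excludes them.

\begin{theorem}\label{T2}
Assume (1), (3), (4), (6), and one of the conditions
\[
\text{\rm(a)}\quad \limsup_{s\to\infty}\,\alpha(s)\log\log s<\infty,\qquad\qquad
\text{\rm(b)}\quad \lim_{s\to\infty}\phi(s)=0.
\]
Then $X^0_{0,n}/n\to\mu$ almost surely. In case {\rm(b)} this also holds in $L^p$ for each $p\in[1,\infty)$.
\end{theorem}

The third result shows that the rate in (a) cannot be relaxed at all.

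\begin{theorem}\label{T3}
Let $g:[0,\infty)\to(0,\infty)$ be non-increasing, with $\limsup_{s\to\infty}g(s)\log\log s=\infty$. Then there are $\calF_t^\pm$ and $X^t_{m,n}\le n-m$ which satisfy the hypotheses of Theorem \ref{T1} and $\alpha\le g$, but
\[
0=\liminf_{n\to\infty}\frac{X^0_{0,n}}n<\limsup_{n\to\infty}\frac{X^0_{0,n}}n\qquad\text{almost surely.}
\]
\end{theorem}

{\it Remarks.} 1. So for positive non-increasing $g$, the bound $\alpha\le g$ guarantees the strong law if and only if $g(s)=O(1/\log\log s)$. The environment in Theorem \ref{T3} is space-time stationary, and even its maximal correlation coefficients are at most $g$. The threshold for $\rho$-mixing is thus the same.
\smallskip

2. Case (b) removes the integrability, boundedness, and rate hypotheses from the convergence claims in \cite[Theorems 1.1 and 1.2]{ZZ}. We do not consider the variant in \cite{ZZ} with integer-valued travel times and $c=0$.
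\smallskip

3. For random walks in one-dimensional dynamic environments, strong laws under polynomial decay of covariances between space-time boxes were proved by Blondel, Hil\'ario, and Teixeira \cite{BHT} and by Allasia \cite{All}. Their mixing hypothesis is local in space, so it is not comparable to ours.
\smallskip

Like \cite{BHT}, we use a renormalization in which a bad block forces two separated bad sub-blocks. With no mixing rate, however, the decoupling errors cannot be summed over scales. We use instead that strong mixing implies small maximal correlation outside of small events. This principle is due to Bradley \cite{Bra}, and we get a convenient form of it from Grothendieck's inequality. It gives one sparse set of exceptional times which serves for all scales. The delays caused by these times are bounded uniformly in space, so they can be handled by averaging over the starting point.

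\medskip
{\bf Organization of the Paper.} Section \ref{S2} contains preliminaries. Theorems \ref{T1}, \ref{T2}, and \ref{T3} are proved in Sections \ref{S3}, \ref{S4}, and \ref{S5}, respectively. Section \ref{S6} gives an application.

\section{Fronts, Averages, and Covariances}\label{S2}

By iteration, (6) holds for all $s\ge h$, with some $h\ge1$. Passing to $X^{ht}_{m,n}/h$ and $\calF^\pm_{ht}$ does not increase $\alpha$ or $\phi$, so we assume that (6) holds for all $s\ge1$. From now on, $C$ denotes absolute constants. Until Section \ref{S5}, all times are integers.

Write $(m,t)\to(n,u)$ if either $n=m$ and $u\ge t$, or $n>m$ and $X^t_{m,n}\le u-t-1$. This relation is transitive by (1) and (6). For $x\in\bbN_0$ and $I=[t,u]$ let $\calF_I:=\calF_t^+\cap\calF_u^-$ and
\[
D(x;I)=D(x;t,u):=\sup\{k\in\bbN_0\,|\,(x,t)\to(x+i,u)\text{ for } i=0,\dots,k\}\in\bbN_0\cup\{\infty\}.
\]
For real $x$ put $D(x;I):=D(\lfloor x\rfloor_+;I)$, and let $D_n:=D(0;0,n)$. Then $D_n\to\infty$, and
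\begin{enumerate}
\item[(D1)] $D(x;I)$ is $\calF_I$-measurable;
\item[(D2)] the law of $(D(x;t,t+n))_{n\ge0}$ does not depend on $(x,t)$;
\item[(D3)] if $x,k\in\bbN_0$, $t\le t'\le u$, and $k\le D(x;t,t')$, then $D(x;t,u)\ge k+D(x+k;t',u)$.
\end{enumerate}
For $V\in\bbN$, the truncation $D^V(x;I):=\min\{D(x;I),V|I|\}$ also satisfies (D1)--(D3). Property (D3) shows that $D(x;I)$ is monotone in $I$. It also shows, after rounding down all positions, that for consecutive subintervals $J_1,\dots,J_r$ of $I$ and real $x,\delta_1,\dots,\delta_r\ge0$,
\begin{equation}\label{chain}
\delta_i\le D(x+\delta_1+\dots+\delta_{i-1};J_i)\ \text{ for all } i\qquad\Longrightarrow\qquad D(x;I)\ge\sum_i\delta_i-1.
\end{equation}
We describe this as \emph{advancing} by $\delta_i$ during $J_i$.

\begin{lemma}\label{Lamp}
For even $M$, $n\in\bbN$, and $q,b\in\bbR$, both $D$ and $D^V$ satisfy
\[
\bbP[D_{Mn}<(M-1)q+b-1]\le\bbP[D_n<b]^{M/2}+M\alpha(n)+2M\,\bbP[D_n<q].
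\]
\end{lemma}

\begin{proof}
We may assume $q,b\ge0$. Let $J_i:=[in,(i+1)n]$ for $0\le i<M$. The first two terms bound the probability that $D(iq;J_i)<b$ for all even $i$. The last one bounds the probability that some $D(iq;J_i)$ or $D((i-1)q+b;J_i)$ is less than $q$. Outside of these events we can advance by $b$ once and by $q$ during all other intervals.
\end{proof}

Hypothesis (3) does not give joint stationarity, and we replace it by averaging. Fix a limit $\mathrm{LIM}$ along a free ultrafilter on $\bbN$. For bounded measurable $f$ on $\bbR\times\bbN_0$, let
\[
\av f:=\mathop{\rm LIM}_{H\to\infty}\frac1{H^2}\sum_{t=0}^{H-1}\int_0^Hf(x,t)\,dx.
\]
For events and uniformly bounded random variables indexed by $(x,t)$, let $\aP[\,\cdot\,]:=\av{\bbP[\,\cdot\,]}$ and $\aE[\,\cdot\,]:=\av{\bbE[\,\cdot\,]}$. These averages are translation invariant and finitely additive (we never use countable additivity for them). Moreover,
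\begin{equation}\label{shift}
\aP[A(x+S,t)]=\aP[A(x,t)]\qquad\text{for any bounded $S=S(t,\omega)$ that does not depend on $x$,}
\end{equation}
because for each $(t,\omega)$ the two integrals in $x$ differ by at most $2\sup|S|$.

\begin{lemma}\label{LG}
For any $t,s\ge0$ there are $U^-,U^+\ge0$ with $\bbE[U^\pm]\le1$ such that all bounded $\calF_t^-$-measurable $f$ and bounded $\calF^+_{t+s}$-measurable $g$ satisfy
\[
|\Cov[f,g]|\le8\alpha(s)\,\bbE[U^-f^2]^{1/2}\,\bbE[U^+g^2]^{1/2}.
\]
\end{lemma}

\begin{proof}
Grothendieck's theorem \cite[Section 2]{Pis} says that a bounded bilinear form $B$ on a product of two real spaces of continuous functions on compact sets satisfies $|B(f,g)|\le2\|B\|\lambda^-(f^2)^{1/2}\lambda^+(g^2)^{1/2}$ for some positive functionals $\lambda^\pm$ of norm one. We apply it to the covariance on $L^\infty(\calF^-_t)\times L^\infty(\calF^+_{t+s})$, which has norm at most $4\alpha(s)$. By the Yosida--Hewitt decomposition \cite{YH}, $\lambda^\pm$ is the sum of a measure $U^\pm d\bbP$ and a positive functional vanishing on some events $E^\pm_n$ with $\bbP[E_n^\pm]\to1$. It remains to use the bound for $f1_{E_n^-}$ and $g1_{E_n^+}$, and let $n\to\infty$.
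\end{proof}

\section{Arbitrarily Slow Decay of Dependence}\label{S3}

In this section we set up the renormalization, use it in two ways (Lemmas \ref{Lunif} and \ref{Lfluc}), and deduce Theorem \ref{T1}. Fix a power of two $K\ge2^{10}$ so large that $\eta:=e^{-K}$ and $\eta':=(9/10)^{K/2}+7K\eta$ satisfy
\[
(K+2)\eta\le K^{-8}\qquad\text{and}\qquad 8K^2(\eta')^{1/4}\le1.
\]
These are absolute constants. The construction has three parameters: a power of two $n_0$ and numbers $V,\rho>0$ with
\begin{equation}\label{par}
8\sqrt{\alpha(n_0)}\le\rho\le\frac\eta{4K}.
\end{equation}
Let $n_j:=K^jn_0$, and call the intervals $[in_j,(i+1)n_j]$ with $i\in\bbN_0$ the \emph{$j$-blocks}. We call $0$-blocks \emph{cuts}. Any other block $I$ has $K$ children $I_1,\dots,I_K$, listed from left to right. Sums over $J\subseteq I$ run over blocks and include $I$. A function of $j$-blocks is averaged by evaluating it at the block containing $[t,t+1]$. In particular, $\av{\sum_if(I_i)}=K\av f$.

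For a cut $c=[t',t'']$, let $U_c^\pm$ be given by Lemma \ref{LG} for $\calF^-_{t'}$ and $\calF^+_{t''}$. We say that $c$ is \emph{exceptional} for a block $I=[t,u]\supseteq c$ if
\[
\max\big\{\bbE[U_c^-|\calF_{[t,t']}],\ \bbE[U_c^+|\calF_{[t'',u]}]\big\}>8/\rho.
\]
This event lies in $\calF_I$. By Doob's maximal inequality, $c$ is exceptional for some block with probability at most $\rho/4$. For $E\in\calF_{[t,t']}$ and $F\in\calF_{[t'',u]}$ we have
\begin{equation}\label{rho}
\bbP[E\cap F\cap\{c\text{ is not exceptional for }I\}]\le\bbP[E]\bbP[F]+\rho\sqrt{\bbP[E]\bbP[F]}.
\end{equation}
To see this, intersect $E$ and $F$ with the events that the respective conditional expectations are at most $8/\rho$, and apply Lemma \ref{LG}.

A block $I$ other than a cut is \emph{spoiled} if at least a fraction $\frac1{4K}$ of its cuts are exceptional for $I$. Let $L(I)$ be the length of the union of all spoiled $J\subseteq I$. Considering the maximal ones gives $\bbE[L(I)]\le K\rho|I|$.

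We next define a penalty $Y=R+d$ for spoiled blocks, with $R$ random and $d$ deterministic. At each scale we remove the typical part of the penalty, which will be deducted from the speed. For cuts, let $R=\theta=e=d=0$. For other blocks, let
\[
\hat R(I):=\sum_iR(I_i)+4V\Big(L(I)-\sum_iL(I_i)\Big)\qquad\text{and}\qquad R(I):=(\hat R(I)-\theta(I))_+,
\]
where $\theta(I)$ is the largest $\theta\ge0$ with $\bbE[\min\{\hat R(I),\theta\}]=\eta\theta$. Then $R(I)$ is $\calF_I$-measurable, $\bbP[R(I)>0]\le\eta$, and $\bbE[R(I)]=\bbE[\hat R(I)]-\eta\theta(I)$. Summing the last identity gives
\begin{equation}\label{theta}
\sum_{J\subseteq I}\theta(J)\le\frac{4V}\eta\bbE[L(I)]\le\frac{4K\rho}\eta V|I|\le V|I|.
\end{equation}
Since $R(I)\ge4VL(I)-\sum_{J\subseteq I}\theta(J)$, it follows that
\begin{equation}\label{half}
L(I)\ge|I|/2\qquad\Longrightarrow\qquad R(I)\ge V|I|.
\end{equation}
For a cut $c\subseteq I$ let $W_c(I):=\sum_{c\subseteq J\subseteq I}\theta(J)$, and let $\bar\theta(I)$ be $8$ times the average of $W_c(I)$ over these cuts. So $\bar\theta(I)=8\sum_{J\subseteq I}\theta(J)|J|/|I|$ and $\sum_{J\subseteq I}\bar\theta(J)\le16\sum_{J\subseteq I}\theta(J)$. For $j$-blocks with $j\ge1$, let
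\[
e(I):=1+\theta(I)+2\sum_i\bar\theta(I_i),\qquad\hat d(I):=e(I)+\sum_id(I_i),\qquad d(I):=(\hat d(I)-w_j)_+,
\]
where $w_j>0$ solves $\av{\min\{\hat d,w_j\}}=\eta w_j$. It exists because $\hat d\ge1$ is bounded on $j$-blocks. Put $w_0:=0$ and $Y:=R+d$. On $j$-blocks we then have
\begin{equation}\label{Y}
\aP[Y>0]\le2\eta\qquad\text{and}\qquad Y(I)+w_j\ge1+\sum_i\big(Y(I_i)+2\bar\theta(I_i)\big)\quad(j\ge1).
\end{equation}
Finally, $m(I):=4VL(I)+\sum_{J\subseteq I}e(J)$ is superadditive over non-overlapping sub-blocks. From \eqref{theta} and $\av d=\av{\hat d}-\eta w_j$ we get
\begin{equation}\label{mass}
Y\le m,\qquad \bbE[m(I)]\le C(\rho V+n_0^{-1})|I|,\qquad\sum_j\frac{w_j}{n_j}\le C(\rho V+n_0^{-1}).
\end{equation}

We call $(a,\sigma)$ a \emph{$j$-bound} if $a\le Vn_j$, $\sigma>0$, and on $j$-blocks we have
\[
\aP[D(x;I)<a-Y(I)-y]\le(\sigma/y)^4\qquad\text{for all }y>0.
\]
By (D2) and \eqref{Y}, this implies
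\begin{equation}\label{true}
\bbP[D_{n_j}<a-y]\le2\eta+(\sigma/y)^4.
\end{equation}
The next lemma uses only (D1)--(D3), so it also applies to the truncations of $D$.

\begin{lemma}\label{Lstep}
If $(a,\sigma)$ is a $j$-bound and $a':=K(a-K^2\sigma)-w_{j+1}$, then $(a',\sqrt K\sigma)$ is a $(j+1)$-bound.
\end{lemma}

\begin{proof}
Fix $y>0$, let $z:=K^2\sigma+\frac y{2K}$, and put $Z(x;J):=a-Y(J)-D(x;J)$ for $j$-blocks $J$. We need to estimate the average probability of
\begin{equation}\label{bad}
D(x;I)<a'-Y(I)-y
\end{equation}
over $(j+1)$-blocks $I$ and $x\ge0$. By \eqref{half}, this cannot hold if $I$ is spoiled, so assume that it is not. Let
\[
\delta_i:=(a-Y(I_i)-z)_+,\qquad\delta_i':=(a-Y(I_i)-z-\tfrac y4)_+,\qquad x_i:=x+\delta_1+\dots+\delta_{i-1}.
\]

We will decouple across a cut $c\subseteq I_{i+1}$, so the advance during $I_{i+1}$ must be split into a past and a future part. Let $R_c^-$ and $R_c^+$ be the sums of $R$ over the maximal sub-blocks of $I_{i+1}$ lying to the left and to the right of $c$. The recursion for $R$ along the blocks containing $c$ gives
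\begin{equation}\label{split}
R_c^-+R_c^+\le R(I_{i+1})+W_c(I_{i+1}).
\end{equation}
It also gives $R(I_{i+1})\le R_c^-+R_c^+$ if $c$ lies in no spoiled $J\subseteq I_{i+1}$. For $\iota\in\{0,1\}$ let
\[
\delta_{c,\iota}:=\iota\,\big(a-d(I_{i+1})-R_c^--\max\{R_c^+,\bar\theta(I_{i+1})\}-z-\tfrac y4\big).
\]
Call $c$ \emph{regular} if it is not exceptional for $I$ and $W_c(I_{i+1})\le\bar\theta(I_{i+1})$. At least $1-\frac14-\frac18=\frac58$ of the cuts in $I_{i+1}$ are regular. We claim that at least $\frac18$ of the cuts in $I_{i+1}$ are regular and satisfy
\begin{equation}\label{buffer}
\big(\delta'_{i+1}-2\bar\theta(I_{i+1})\big)_+\le\delta_{c,\iota}\le\delta'_{i+1}\qquad\text{for some }\iota.
\end{equation}
Indeed, if $L(I_{i+1})\ge n_j/2$, then $\delta'_{i+1}=0$ by \eqref{half} and we take $\iota=0$. Otherwise we use the regular cuts lying in no spoiled $J\subseteq I_{i+1}$, and choose $\iota$ so that $\delta_{c,\iota}=(\delta_{c,1})_+$.

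If $Z(x_i;I_i)\le z$ for all $i$, we advance by $\delta_1,\dots,\delta_K$. Otherwise let $i$ be the first index for which this fails, and try to advance by
\[
\delta_1,\dots,\delta_{i-1},\ \delta_i',\ \delta_{c,\iota},\ \delta_{i+2},\dots,\delta_K,
\]
with $(c,\iota)$ as in \eqref{buffer} (the list ends with $\delta_i'$ if $i=K$). In either case, success contradicts \eqref{bad}, by \eqref{chain} and \eqref{Y}. Hence \eqref{bad} implies that one of the following holds for some $i$.
\begin{enumerate}
\item[(A)] $Z(x_i;I_i)>y/4$, or $i<K$ and $Z(x_i+\delta_i';I_{i+1})>y/4$.
\item[(B)] At least $\frac18$ of the cuts $c\subseteq I_{i+1}$ are regular and admit $\iota$ and $l\ge i+2$ with
\begin{equation}\label{two}
Z(x_i;I_i)>z\qquad\text{and}\qquad Z(x_i+\delta_i'+\delta_{c,\iota}+\delta_{i+2}+\dots+\delta_{l-1};I_l)>z.
\end{equation}
\end{enumerate}
None of the advances depends on $x$. So by \eqref{shift}, (A) contributes at most $2K(4\sigma/y)^4$.

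For (B), fix $i,l,\iota$ and the position of $c$ within $I$. By \eqref{shift}, we may replace the events in \eqref{two} with
\[
E:=\{Z(x-\delta_i'+\iota R_c^-;I_i)>z\}\qquad\text{and}\qquad F:=\{Z(x+S;I_l)>z\},
\]
where $S:=\delta_{c,\iota}+\iota R_c^-+\delta_{i+2}+\dots+\delta_{l-1}$. These are measurable with respect to the parts of $I$ before and after $c$, respectively, and $\aP[E],\aP[F]\le K(2K\sigma/y)^4$. If the deterministic inequality $W_c(I_{i+1})\le\bar\theta(I_{i+1})$ holds, then by \eqref{split}, $S$ equals a constant on the event that $R$ vanishes on all children of $I$. So \eqref{true} gives $\bbP[F]\le K\eta+2\eta+K^{-8}\le2K^{-8}$ for each such $I$ and each $x$. By \eqref{rho} and $\rho\le K^{-8}$,
\[
\aP[E\cap F\cap\{c\text{ is regular}\}]\le3K^{-8}\cdot K(2K\sigma/y)^4=48K^{-3}(\sigma/y)^4.
\]
Averaging over $c$ and summing over $i,l,\iota$ shows that (B) contributes at most $8\cdot2K^2$ times this. The total is at most $(512K+1)(\sigma/y)^4\le K^2(\sigma/y)^4$.
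\end{proof}

The first consequence is that a lower bound at one scale persists at all larger ones, uniformly in the starting point. Given $V$ and $\eps$, let $H_n(x,t)$ be the event that
\[
D(x';t',t'')<V(t''-t'-\eps n)\qquad\text{for some }x'\in[x,x+n]\text{ and }t\le t'\le t''\le t+n.
\]

\begin{lemma}\label{Lunif}
For each $\eps\in(0,1)$ there is $\delta>0$ with the following property. If $V>0$ and a power of two $n_0$ satisfy
\begin{equation}\label{seed}
\alpha(n_0)+\bbP[D_{n_0}<Vn_0]+(Vn_0)^{-1}\le\delta,
\end{equation}
then there is $n_*$ such that $\aP\big[\bigcup_{n=n_*}^NH_n\big]\le\eps$ for all $N\ge n_*$.
\end{lemma}

\begin{proof}
Take $\rho:=8\sqrt\delta$. The pair $(Vn_0,\delta^{1/4}Vn_0)$ is a $0$-bound. Lemma \ref{Lstep} and \eqref{mass} yield $j$-bounds $(a_j,\sigma_j)$ with $\sigma_j=K^{j/2}\sigma_0$ and $a_j\ge(1-C\delta^{1/4})Vn_j\ge(1-\frac\eps8)Vn_j$, if $\delta$ is small.

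Given a large $n$, choose $j$ with $n_j\le\eps n/8<n_{j+1}$. Suppose that all $j$-blocks $J\subseteq[t,t+8n_{j+1}/\eps]$ and all $x'\in[x,x+8(1+V)n_{j+1}/\eps]$ satisfy
\begin{equation}\label{good}
m(J)\le\tfrac\eps8Vn_j\qquad\text{and}\qquad D(x';J)\ge a_j-Y(J)-\tfrac\eps8Vn_j.
\end{equation}
Then we can advance by $(1-\frac{3\eps}8)Vn_j$ during each $j$-block in $[t',t'']$. These blocks cover all but a length $2n_j$ of this interval, so $H_n(x,t)$ does not occur.

The second condition in \eqref{good} involves $O(K^j)$ pairs $(\lfloor x'\rfloor,J)$, each failing with average probability $O(K^{-2j})$, where the constants do not depend on $j$. So its total contribution is at most $\eps/2$ if $n_*$ is large. If the first condition fails, then $t$ is within $8K|J|/\eps$ of a block $J$ with $m(J)>\eps V|J|/8$. Inside any block $I$, the maximal such $J$ have total length at most $8m(I)/(\eps V)$. We use this for the blocks $I$ at the level corresponding to $N$. By \eqref{mass}, these $t$ have expected density at most $C\eps^{-2}\sqrt\delta$, which is less than $\eps/2$ for small $\delta$.
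\end{proof}

The second consequence is that typical relative fluctuations are summable over scales. The reason is that any likely upward fluctuation can be turned into a gain in speed, and the speed of $D^V$ is bounded.

\begin{lemma}\label{Lfluc}
Let $V\in\bbN$ and assume \eqref{par}. There are $j$-bounds $(v_jn_j,\sigma_j)$ for $D^V$ and numbers $\omega_j>0$ such that $v_j\ge0$ converges, $\sum_j(\sigma_j+\omega_j)/n_j<\infty$, and
\begin{equation}\label{tube}
\bbP\Big[\max_{0\le u\le n_j}|D^V_u-v_ju|>\omega_j\Big]\le\frac14\qquad\text{for all }j\ge1.
\end{equation}
\end{lemma}

\begin{proof}
We write $D$ for $D^V$ and start from the $0$-bound $(a_0,\sigma_0):=(0,1)$. Given a $j$-bound $(a_j,\sigma_j)$, let $a'$ be as in Lemma \ref{Lstep}, and let $b_j$ be the largest integer with $\bbP[D_{n_j}\ge b_j]\ge\frac1{10}$. Lemma \ref{Lamp} and \eqref{true} show that
\[
\bbP[D_{n_{j+1}}<a'']\le\eta'\qquad\text{for }a'':=\big((K-1)(a_j-\eta^{-1/4}\sigma_j)+b_j-1\big)_+.
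\]
In particular, $a''\le Vn_{j+1}$. Define
\[
a_{j+1}:=\max\{a',a''\},\qquad g_j:=a_{j+1}-a',\qquad\sigma_{j+1}:=2\sqrt K\sigma_j+2(\eta')^{1/4}g_j.
\]
Then $(a_{j+1},\sigma_{j+1})$ is a $(j+1)$-bound. Indeed, $D<a_{j+1}-Y-y$ implies $D<a'-Y-y/2$ if $y\ge2g_j$, and it implies $D<a''$ if $y<2g_j$.

With $v_j:=a_j/n_j\in[0,V]$, $s_j:=\sigma_j/n_j$, and $\gamma_j:=g_j/n_{j+1}$, we have
\[
s_{j+1}\le\frac{s_j}2+\frac{\gamma_j}{4K^2}\qquad\text{and}\qquad v_{j+1}-v_j=\gamma_j-K^2s_j-\frac{w_{j+1}}{n_{j+1}}.
\]
The first relation gives $K^2\sum_{j\le N}s_j\le2K^2s_0+\frac12\sum_{j\le N}\gamma_j$. The second one and \eqref{mass} then show that $\sum\gamma_j$, $\sum s_j$, and $\sum|v_{j+1}-v_j|$ are finite. So is $\sum(b_j-a_j)_+/n_j$, since $b_j-a_j\le g_j+1+K\eta^{-1/4}\sigma_j$.

We get \eqref{tube} by chaining. For $i<j$ let $y_{ij}:=10K^{(j-i)/2}\sigma_i$, and put
\[
r_j:=\sum_{i\le j}w_i+K\sum_{i<j}\big(y_{ij}+n_i|v_i-v_j|\big)\qquad\text{and}\qquad b_j':=\max\{b_j,a_j+r_j\}+2.
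\]
Summing geometric series gives $\sum_jr_j/n_j<\infty$. Fix $j\ge1$ and a $j$-block $I=[t,t+n_j]$. For an $i$-block $J\subsetneq I$, let $\delta(J):=(a_i-Y(J)-y_{ij})_+$. For $u\in[0,n_j]\cap n_0\bbZ$, decompose $[t,t+u]$ and $[t+u,t+n_j]$ into maximal proper sub-blocks of $I$, and let $P(u)$ and $Q(u)$ be the respective sums of $\delta(J)$. Each decomposition has at most $K$ blocks of each level. By \eqref{Y}, the sum of $Y$ over it is at most $Y(I)+\sum_{i\le j}w_i$. Hence if $Y(I)=0$, then
\begin{equation}\label{PQ}
|P(u)-v_ju|\le r_j\qquad\text{and}\qquad|Q(u)-v_j(n_j-u)|\le r_j.
\end{equation}
Consider the event that $Y(I)=0$, that $D(x;I)\le b_j$, and that each block $J=[t+u,t+u']\subsetneq I$ satisfies
\[
D(x+P(u);J)\ge\delta(J)\qquad\text{and}\qquad D(x+b_j'-Q(u);J)\ge\delta(J).
\]
By \eqref{shift}, it fails with average probability at most $2\eta+\frac1{10}+2\sum_{i<j}K^{j-i}(\sigma_i/y_{ij})^4<\frac14$. On this event, \eqref{chain} gives $D(x;t,t+u)\ge P(u)-1$ for all $u$ as above. We also have $D(x;t,t+u)<b_j'-Q(u)$. Otherwise we could advance by $b_j'-Q(u)\ge0$ and then along the decomposition of $[t+u,t+n_j]$, to get $D(x;I)\ge b_j'-1>b_j$. Now \eqref{PQ}, monotonicity in $u$, and (D2) prove \eqref{tube} with $\omega_j:=b_j'-a_j+r_j+Vn_0$.
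\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
For $V\in\bbN$ let $v(V):=\lim_jv_j$. By \eqref{tube}, for each $\eps>0$ we have
\begin{equation}\label{quarter}
\bbP\big[|D^V_n/n-v(V)|>\eps\big]\le\tfrac14\qquad\text{for all large }n.
\end{equation}
This property determines $v(V)$. So $v(V)$ does not depend on $(n_0,\rho)$, and $v(V)=\min\{V,v\}$ for some $v\in[0,\infty]$. Since $D_n\to\infty$, \eqref{seed} holds with $V:=3/(\delta n_0)$ when $n_0$ is large. Lemma \ref{Lunif} with $\eps=\frac12$ gives $\bbP[D_n\ge Vn/2]\ge\frac12$ for this $V$ and all large $n$. Hence $v>0$, and we let $\mu:=1/v$.

Let $0<V'<v$, pick an integer $V>V'$, and put $\eps':=(v(V)-V')/3$. The $j$-bounds in Lemma \ref{Lfluc}, (D2), and \eqref{mass} give
\[
\limsup_{j\to\infty}\bbP[D_{n_j}<V'n_j]\le C(\rho V+n_0^{-1})/\eps'.
\]
The right-hand side can be made arbitrarily small by the choice of $(n_0,\rho)$. So for any $\delta$, \eqref{seed} holds with $V'$ in place of $V$ and some large power of two. That is, the conclusion of Lemma \ref{Lunif} holds for every $V\in(0,v)$ and $\eps\in(0,1)$. By (D2) it gives $\bbP[D_n<(1-\eps)Vn\text{ for some }n\ge n_*]\le\eps$, and therefore
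\begin{equation}\label{lower}
\liminf_{n\to\infty}D_n/n\ge v\qquad\text{almost surely.}
\end{equation}
Since $D_u\ge n$ implies $X^0_{0,n}\le u$, we get $\limsup_nX^0_{0,n}/n\le\mu$ almost surely. This finishes the proof if $v=\infty$, so assume $v<\infty$.

We claim that $D_n/n\to v$ in probability. Otherwise \eqref{lower} gives $\eps,p\in(0,1)$ with $\bbP[D_n\ge(v+\eps)n]\ge p$ for infinitely many $n$. Use Lemma \ref{Lamp} with $(1-p)^{M/2}<\frac14$, $b:=(v+\eps)n$, and $q:=(v-\frac\eps{2M})n$. It shows that $D_{Mn}\ge vMn+\frac{\eps n}2-1$ with probability at least $\frac12$ for infinitely many $n$. This contradicts \eqref{quarter} for $V>v+1$.

To return to $X$, fix $\zeta\in(0,\mu)$, let $u_n:=\lceil(\mu-\zeta)n\rceil+1$ and $u_n':=\lceil2\mu n\rceil$, and consider for $x\ge0$
\[
A_n:=\big\{X^t_{\lfloor x\rfloor,\lfloor x\rfloor+n}\le(\mu-\zeta)n\big\}\qquad\text{and}\qquad
A_n':=\big\{D(x;t,t+u_n')\ge vu_n'+\tfrac12v\zeta n\big\}.
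\]
Let $\eps$ be small, $V:=(1-\eps)v$, and $n$ large. On $A_n\setminus H_{n+u_n'}$ we have $D(x;t,t+u_n')\ge n$ and $(\lfloor x\rfloor,t)\to(\lfloor x\rfloor+n,t+u_n)$. Transitivity then gives
\[
D(x;t,t+u_n')\ge n+D(x+n;t+u_n,t+u_n')\ge n+V\big(u_n'-u_n-\eps(n+u_n')\big)\ge vu_n'+\tfrac12v\zeta n.
\]
By (3), the probabilities of unions of the $A_n$, and of unions of the $A_n'$, do not depend on $(x,t)$. So Lemma \ref{Lunif} shows for all large $N$ and all $N'\ge N$ that
\begin{equation}\label{transfer}
\bbP\Big[\bigcup_{n=N}^{N'}A_n\Big]\le\eps+\bbP\Big[\bigcup_{n=N}^{N'}A_n'\Big].
\end{equation}
Taking $N'=N\to\infty$ and then $\eps\to0$ yields $\bbP[A_n]\to0$. Thus $X^0_{0,n}/n\to\mu$ in probability, which also implies $\limsup_nX^0_{0,n}/n\ge\mu$ almost surely.
\end{proof}

\section{Almost Sure Convergence}\label{S4}

Lemma \ref{Lfluc} will show that a line segment of duration $N_k$ is unlikely to meet a fast journey of duration $\ell_k=2^k$, where $\sum_k\ell_k/N_k<\infty$. This makes fast journeys rare, unless they come in clusters. The next lemma says that if the mixing coefficient is $\beta$, then clustering costs at most a factor $(N_k/\ell_k)^{C\beta}$. We will have $N_k/\ell_k\le k^2$, which is the source of the rate $1/\log\log s$.

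\begin{lemma}\label{Lclus}
There is an absolute constant $C_1$ such that the following holds when $\beta>0$ and $\kappa:=C_1\beta\le\frac12$. Let $\Theta:=\lceil\beta^{-3/2}\rceil$. For each $a$ in a finite set, let $c_a\ge0$, let $t_a\in\bbZ$, and let $\ell_a,N_a$ be powers of two with $4\ell_a\le N_a\le2^\Theta\ell_a$ and $\alpha(\ell_a)\le\beta$. Let $B_a\subseteq t_a+4\ell_a\bbZ$ be a random set which contains all the ``markers'' $t_a+N_a\bbZ$ and no other negative points. Assume that
\begin{enumerate}
\item[(i)] $\sum_{a:\,\ell_a=\ell}c_a\le1$ for each $\ell$;
\item[(ii)] $\{b\in B_a\}\in\calF_{[b,b+\ell_a]}$ for each $b\ge0$;
\item[(iii)] $B_a$ has a point strictly between two given consecutive markers with probability at most $\frac12$.
\end{enumerate}
Then with $\tau:=\sum_ac_a(\ell_a/N_a)^{1-\kappa}$, there is a random set of times $\calE$ such that
\[
\aP[t\in\calE]+\sum_ac_a\ell_a\,\aP[t\in B_a\setminus\calE]\le C(\tau+\sqrt\beta).
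\]
\end{lemma}

\begin{proof}
Let $p:=1-\kappa$ and
\[
\xi_a(t):=\Big(\frac{\ell_a}{\max\{\ell_a,\dist(t,B_a)\}}\Big)^p,\qquad S(t):=\sum_ac_a\xi_a(t).
\]
A \emph{gap} of $B_a$ is an interval $[b,b')$ between its consecutive points. If it has length $g$, then
\begin{equation}\label{gap}
\sum_{t\in[b,b')}\xi_a(t)\le1+2\sum_{d=1}^g(\ell_a/d)^p\le\frac3\kappa\,\ell_a^p\,g^\kappa.
\end{equation}
So the deterministic function $S^\circ$, defined like $S$ but using only the markers, has $\av{S^\circ}\le3\tau/\kappa$. We write $\med$ for the smallest median.

\smallskip
{\it Step 1: a deterministic thinning.} Let $S_k$ be the part of $S$ coming from $a$ with $\ell_a\ge2^k$. For each $a$, with $\ell_a=2^k$, and each closed interval between its consecutive markers, remove the interior points of this interval from $B_a$ if $\med S_{k+\Theta}(t')>\Theta$ for some $t'$ in it. Let $T$ be the union of the intervals so emptied. The new sets still satisfy the hypotheses. From now on $B_a,\xi_a,S$ refer to them, while $S_k$ keeps its meaning. We claim that $m(t):=\med S(t)$ satisfies
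\begin{equation}\label{thin}
m\le2\Theta+S^\circ\quad\text{everywhere}\qquad\text{and}\qquad m\ge\Theta/2\quad\text{on }T.
\end{equation}
Given $t$, let $k_*\ge0$ be minimal with $\med S_{k_*}(t)\le\Theta$. All intervals containing $t$ with $k<k_*-\Theta$ were emptied, and the levels $k_*-\Theta\le k<k_*$ contribute at most $\Theta$ by (i). This gives the first bound. For $t\in T$, take an emptied interval containing $t$ with the largest $k$, and the corresponding $t'$. Since $|t-t'|\le2^{k+\Theta}$, we have $S_{k+\Theta}(t)\ge\frac12S_{k+\Theta}(t')$. The terms of $S_{k+\Theta}(t)$ were not affected by the thinning, so the second bound follows.

\smallskip
{\it Step 2: the past and the future see comparable sums.} Let
\[
d_a^\pm(t):=\min\{d\ge\ell_a\,|\,t\pm d\in B_a\},\qquad\xi_a^\pm:=(\ell_a/d_a^\pm)^p,\qquad S^\pm:=\sum_ac_a\xi_a^\pm\le S.
\]
We claim that for $\lambda>0$,
\begin{equation}\label{sym}
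\aP[S>1500(S^\pm+\lambda)]\le e^{-\lambda}.
\end{equation}
We prove this for $S^+$ (the other case is symmetric), for each fixed realization of the sets. Take $h_*$ with $5^{h_*}\ge\max_aN_a$, and a shift $z\in\{0,\dots,5^{h_*+1}-1\}$. For $0\le h\le h_*$, let $Q_h(t)$ be the interval of the form $z+5^{h+1}[i,i+1)$, $i\in\bbZ$, containing $t$. Put
\[
f_h(t):=\sum_{a:\,\ell_a\le5^h}c_a(\ell_a5^{-h})^p\,1_{\{B_a\text{ meets the middle fifth of }Q_h(t)\}}.
\]
Then $f_h\le4$ by (i) and $p\ge\frac12$. Let $\chi_h(t)$ be the indicator that $t$ is in the first fifth of $Q_h(t)$. If $\chi_h(t)=1$ and $a$ contributes to $f_h(t)$, then $d_a^+(t)\le3\cdot5^h$. Hence $\sum_hf_h\chi_h\le6S^+$.

On the other hand, the average of $\sum_hf_h(t)$ over $z$ is at least $S(t)/25$. Indeed, for each $a$ take the least $h$ with $5^h\ge\max\{\ell_a,\dist(t,B_a)\}$. For one fifth of the shifts, a point of $B_a$ nearest to $t$ lies in the middle fifth of its interval, which is then $Q_h(t)$.

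We have $\frac45e^y+\frac15e^{-9y}\le1$ for $y\in[0,\frac19]$, and $f_h$ is constant on $Q_h(t)$. Averaging successively over the base $5$ digits of $t-z$, starting from the lowest, shows that $\exp(\frac1{36}\sum_hf_h(1-10\chi_h))$ has mean at most $1$ on each $Q_{h_*}(t)$. (This is the usual exponential form of the conditional Borel--Cantelli lemma, cf.\ \cite{Fre}.) Jensen's inequality in $z$ now gives $\aE[\exp(\frac1{36}(\frac S{25}-60S^+))]\le1$, and \eqref{sym} follows.

Let $\Lambda:=1500(m+\beta^{-1/2})$ and $\calE_0:=\{t\ge0\,|\,\max\{S^-(t),S^+(t)\}>\Lambda(t)\}$. By (ii), each $d_a^-(t)$ is $\calF_t^-$-measurable and each $d_a^+(t)$ is $\calF^+_{t+s}$-measurable, where $s:=\min_a\ell_a$. Since $\bbP[S^+>m]\le\frac12$, at each $t$ we have
\[
\bbP[S^->\Lambda]\le\tfrac12\bbP[S^->\Lambda]+\beta+\bbP[S>1500(S^++\beta^{-1/2})].
\]
The same holds with the signs exchanged, so \eqref{sym} yields $\aP[t\in\calE_0]\le C\beta$.

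\smallskip
{\it Step 3: counting gaps.} Let $\calE_1$ be the union, over all $a$, of the gaps having at least a quarter of their points in $\calE_0$. A finite family of intervals has a subfamily with the same union and overlap at most two, so $\aP[t\in\calE_1]\le C\beta$. Let
\[
\Delta:=\aE\Big[1_{\{t\notin\calE_0\}}\sum_ac_a\min\{\xi_a^-,\xi_a^+\}\Big].
\]
Consider a gap $[b,b')$ of $B_a$ not contained in $\calE_1$, of length $g\ge4\ell_a$. At least $g/4$ times in $[b+\ell_a,b'-\ell_a]$ are not in $\calE_0$, and $\xi_a^\pm\ge(\ell_a/g)^p$ at each of them. So the sum of $\min\{\xi_a^-,\xi_a^+\}$ over them is at least $\frac14\ell_a^pg^\kappa\ge\frac14\ell_a$. This and \eqref{gap} give
\begin{equation}\label{count}
\sum_ac_a\ell_a\,\aP[t\in B_a\setminus\calE_1]\le4\Delta\qquad\text{and}\qquad\aE[S1_{\{t\notin\calE_1\}}]\le\frac{12\Delta}\kappa.
\end{equation}
If $\bbP[t\in\calE_1]\le\frac14$, then $m(t)\le4\bbE[S(t)1_{\{t\notin\calE_1\}}]$. The remaining $t$ have density at most $C\beta$, and for them we use \eqref{thin}. Hence
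\begin{equation}\label{Lam}
\av m\le\av\Lambda\le C\,\frac{\Delta+\tau}\kappa+C\beta^{-1/2}.
\end{equation}

\smallskip
{\it Step 4: decoupling.} We claim that
\begin{equation}\label{Del}
\Delta\le C\tau+16\beta\av\Lambda.
\end{equation}
For $d\ge\ell_a$ let $\pi_{a,d}:=(\ell_a/d)^p-(\ell_a/(d+1))^p$ and $E^\pm_{a,d}:=\{d_a^\pm\le d\ \&\ S^\pm\le\Lambda\}$. Then
\[
\Delta=\Big\langle\sum_{a,d}c_a\pi_{a,d}\,\bbP[E^-_{a,d}\cap E^+_{a,d}]\Big\rangle\qquad\text{and}\qquad\sum_{a,d}c_a\pi_{a,d}1_{E^\pm_{a,d}}\le\Lambda.
\]
At each $t$, Lemma \ref{LG} applies to all these pairs with the same $U^\pm$. By the Cauchy--Schwarz inequality, replacing all $\bbP[E^-_{a,d}\cap E^+_{a,d}]$ with $\bbP[E^-_{a,d}]\bbP[E^+_{a,d}]$ thus changes the sum by at most $8\beta\Lambda$. (This is a Hilbert space covariance inequality as in \cite{DP}.) The products with $d\ge N_a$ contribute at most $\tau$.

To bound the others, fix $a$. For an integer interval $I$ with no markers, let
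\[
\psi(I):=\big(-\log\bbP[B_a\cap I=\emptyset]-4\beta\big)_+\le1.
\]
If $I',I''\subseteq I$ are disjoint intervals, then (ii) and (iii) give
\[
\bbP[B_a\cap I=\emptyset]\le(1+4\beta)\,\bbP[B_a\cap I'=\emptyset]\,\bbP[B_a\cap I''=\emptyset],
\]
so $\psi(I')+\psi(I'')\le\psi(I)$. For a general interval $I$, let $\psi(I)$ be the number of markers in $I$ plus the sum of $\psi$ over the marker-free components of $I$. Then $\psi$ is still superadditive, $\bbP[B_a\cap I\ne\emptyset]\le\psi(I)+4\beta$, and $\psi\le6$ on intervals with at most $2N_a$ points. For $d<2^h$ we therefore have
\[
\bbP[E^-_{a,d}]\bbP[E^+_{a,d}]\le\psi([t-2^h,t))\,\psi([t,t+2^h))+4\beta\big(\bbP[E^-_{a,d}]+\bbP[E^+_{a,d}]\big).
\]
The last terms contribute at most $8\beta\Lambda$ in total. With $\Psi_h:=2^{-h}\av{\psi([t,t+2^h))^2}$, squaring the superadditivity inequality gives
\[
\av{\psi([t-2^h,t))\,\psi([t,t+2^h))}\le2^h(\Psi_{h+1}-\Psi_h).
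\]
For $\ell_a<2^h\le N_a$, the sum of $\pi_{a,d}$ over $2^{h-1}\le d<2^h$ is at most $(\ell_a/N_a)^pN_a2^{1-h}$. So the sum over $h$ telescopes and is at most $36(\ell_a/N_a)^p$. This proves \eqref{Del}.

The constants in \eqref{Lam} and \eqref{Del} do not depend on $C_1$. For large enough $C_1$, these bounds give $\Delta\le C(\tau+\sqrt\beta)$. Then \eqref{thin} and \eqref{Lam} yield $\av{1_T}\le2\av m/\Theta\le C(\tau+\sqrt\beta)$. All points removed in Step 1 lie in $T$, so \eqref{count} proves the lemma with $\calE:=\calE_1\cup T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
If $v=\infty$, almost sure convergence follows from Theorem \ref{T1}. So let $v<\infty$ and fix an integer $V>v$. By \eqref{transfer}, it suffices to prove that $\limsup_nD^V_n/n\le v$ almost surely. Fix $\delta>0$, let $\ell_k:=2^k$, and put
\[
G_k(x,t):=\{D^V(x;t,t+u)\ge vu+\delta\ell_k\text{ for some }u\le\ell_k\}\in\calF_{[t,t+\ell_k]}.
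\]
We need to show that almost surely only finitely many of the events $G_k:=G_k(0,0)$ occur.

Take $n_j,v_j,\omega_j$ from Lemma \ref{Lfluc}. For large $k$, let $j=j(k)$ be the largest index with $\omega_j\le\delta\ell_k/4$ and $n_j\le k^2\ell_k$, and put $N_k:=n_{j(k)}$. One of these conditions fails for $j(k)+1$, so
\begin{equation}\label{sum}
\sum_k\frac{\ell_k}{N_k}\le\sum_k\frac K{k^2}+\sum_j\frac{8\omega_{j+1}}{\delta n_j}<\infty.
\end{equation}
Let $\gamma_k(u):=\lfloor v_ju-\omega_j\rfloor_+$ and $U_k:=(0,N_k)\cap4\ell_k\bbZ$. For large $k$ and all $x,t\in\bbN_0$ we have
\begin{equation}\label{line}
\bbP\Big[\bigcup_{u\in U_k}G_k(x+\gamma_k(u),t+u)\Big]\le\frac14.
\end{equation}
Indeed, suppose that $|D^V(x;t,t+u)-v_ju|\le\omega_j$ for all $u\le N_k$, and that the event indexed by some $u\in U_k$ occurs. Then (D3) gives $u'\le\ell_k$ with
\[
D^V(x;t,t+u+u')\ge v_ju-\omega_j-1+vu'+\delta\ell_k>v_j(u+u')+\omega_j,
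\]
because $v_{j(k)}\to v$. This is a contradiction, so \eqref{line} follows from \eqref{tube}.

\smallskip
{\it Case} (a). For large $i$, let $\mathcal K_i:=\{k\,|\,2^{2^i}\le k<2^{2^{i+1}}\}$. There is $A>0$ such that $\alpha(\ell_k)\le\beta_i:=A2^{-i}$ for all $k\in\mathcal K_i$. For these $k$ we have $\log_2(N_k/\ell_k)\le2^{i+2}\le\beta_i^{-3/2}$ and
\begin{equation}\label{crit}
(N_k/\ell_k)^{C_1\beta_i}\le2^{4C_1A}.
\end{equation}
Pick an integer $M>V\max_{k\in\mathcal K_i}N_k$. We use Lemma \ref{Lclus} with $\beta_i$ and the integer triples $a=(k,x,t_a)$ with $k\in\mathcal K_i$, $0\le x<2M$, and $0\le t_a<4\ell_k$. Let $(\ell_a,N_a,c_a):=(\ell_k,N_k,\frac1{8M\ell_k})$. Besides the markers, let $B_a$ contain those $t\in t_a+u+N_k\bbN_0$ with $u\in U_k$ for which $G_k(x+\gamma_k(u),t)$ occurs. Hypothesis (iii) is then \eqref{line}.

Fix $k\in\mathcal K_i$ and a large $t$. Each integer $x'\in[M,2M)$ determines a triple $a$ for which $G_k(x',t)$ implies $t\in B_a$, and distinct $x'$ give distinct triples. Hence
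\[
\frac1M\sum_{x'=M}^{2M-1}\bbP\Big[\bigcup_{k\in\mathcal K_i}G_k(x',t)\Big]\le\bbP[t\in\calE]+8\sum_ac_a\ell_a\,\bbP[t\in B_a\setminus\calE].
\]
By (D2), the probabilities on the left do not depend on $(x',t)$. Averaging in $t$ and using \eqref{crit} gives
\[
\bbP\Big[\bigcup_{k\in\mathcal K_i}G_k\Big]\le C\,2^{4C_1A}\sum_{k\in\mathcal K_i}\frac{\ell_k}{N_k}+C\sqrt{\beta_i}.
\]
This is summable in $i$ by \eqref{sum}, so the Borel--Cantelli lemma applies.

\smallskip
{\it Case} (b). Let $k$ be so large that $\phi(\ell_k)\le\frac14$. Given any one of the events in \eqref{line}, no later one occurs with probability at least $\frac12$. Decomposing the union according to the last event that occurs gives $|U_k|\,\bbP[G_k]\le\frac12$. So $\sum_k\bbP[G_k]<\infty$ by \eqref{sum}.

It remains to prove $L^p$ convergence in this case (for any $v$). Pick $s$ with $\bbP[D_s=0]+\phi(s)\le\frac12$. Let $x_0:=0$ and $x_{i+1}:=x_i+\min\{1,D(x_i;2is,2is+s)\}$. Given $x_0,\dots,x_i$, the next increment is $1$ with probability at least $\frac12$. Since $D_{2is}\ge x_i$, the variable $X^0_{0,n}$ is stochastically dominated by $2s$ times a sum of $n$ geometric variables with mean $2$. So $X^0_{0,n}/n$ is bounded in each $L^p$, and the claim follows.
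\end{proof}

\section{Optimality of the Rate}\label{S5}

We now construct a flow with long jumps that come in clusters. The jumps in a cluster are aligned so that together they help a particle no more than a bounded number of jumps would. The waiting times between them are spread over many scales, which makes clusters hard to detect by correlations. Time is again continuous, and the notation of Sections \ref{S2}--\ref{S4} is no longer in force.

\begin{proof}[Proof of Theorem \ref{T3}]
Let $r_i:=2^iC_2$ for $i\ge1$, with an absolute constant $C_2\in\bbN$ to be fixed below. By the hypothesis on $g$, we can choose $s_i\uparrow\infty$ so that $K_i:=\lfloor\sqrt{\log s_i}\rfloor$ satisfies
\begin{equation}\label{choice}
K_i\ge\max\{100,\ r_i^4,\ K_1+\dots+K_{i-1}\}\qquad\text{and}\qquad\frac{2\pi r_i}{\log K_i}\le\min\Big\{g(s_i),\frac1i\Big\}.
\end{equation}
Split the \emph{levels} $k=1,2,\dots$ into consecutive batches of sizes $K_1,K_2,\dots$. For $k$ in batch $i$ we write $(r,K):=(r_i,K_i)$, so $k\le2K$. Let $T_0:=1$, $v_0:=1$, and
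\[
\ell_k:=K^6T_{k-1},\qquad T_k:=rK\ell_k,\qquad v_k:=v_{k-1}+\frac{C_2}{rK}.
\]
Then $v_k\le2$, and $T_k\le K^{16K}\le e^{K^2}\le s_i$ in batch $i$.

A \emph{cluster} of level $k$ consists of a phase $\theta\in\bbR/\ell_k\bbZ$ and times $t_1<\dots<t_m$. The clusters of different levels form independent Poisson processes. At level $k$, the first times $t_1\in\bbR$ have intensity $1/T_k$. Independently, $\theta$ is uniform, $m$ is uniform on $\{1,\dots,r\}$, and the differences $t_{j+1}-t_j$ are independent with density $2/(y\log K)$ for $y\in[\ell_k,\sqrt K\ell_k]$. So the \emph{span} $[t_1,t_m]$ has length at most $T_k/\sqrt K$. Almost surely all cluster times are distinct and form a locally finite set; we discard the complementary null event.

A particle moves to the right with speed $1$. At each time $t_j$ of a level $k$ cluster, if its position lies in $y+[0,\ell_k/2)$ for some $y\in\theta+v_{k-1}t_j+\ell_k\bbZ$, it jumps to $y+\ell_k/2$. Using the jumps in $(t,u]$, this defines a space-time stationary flow of non-decreasing maps with $\Phi_{t,u}(x)\ge x+u-t$. Let
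\[
X^t_{m,n}:=\min\{s\ge0\,|\,\Phi_{t,t+s}(m)\ge n\}\le n-m.
\]
The \emph{past part} of a cluster at time $t$ consists of its level, phase, and times in $(-\infty,t]$, and is empty if there are no such times. The \emph{future part} is defined likewise with $(t,\infty)$. Let $\calF_t^-$ and $\calF_t^+$ be generated by the point processes of non-empty past and future parts. Then (3) and (4) are clear, while (1) and (6) follow from monotonicity of the flow.

\smallskip
{\it Mixing.} Let $\nu$ be the intensity measure of the process of all clusters. Fix $t$, and let $f^-,f^+\in L^2(\nu)$ be functions of the past and the future part, vanishing when that part is empty. First assume that both are supported on level $k$. Let $F_m^-(a)$ be the $L^2$ norm of $f^-$, with respect to the phase and the differences, over past parts with $m$ times of which the last is $t-a$. Define $F_m^+(b)$ similarly, with first time $t+b$. Counting only clusters lying entirely on one side of $t$ gives
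\[
\|f^\pm\|_{L^2(\nu)}^2\ge\frac1{rT_k}\sum_{m=1}^r\|F_m^\pm\|^2_{L^2(0,\infty)}.
\]
By Hilbert's inequality, the kernel $1/(a+b)$ has norm $\pi$ on $L^2(0,\infty)$. Therefore
\[
\Big|\int f^-f^+d\nu\Big|\le\frac1{rT_k}\sum_{m,m'=1}^r\int_0^\infty\!\!\int_0^\infty\frac{2F_m^-(a)F^+_{m'}(b)}{(a+b)\log K}\,da\,db\le\frac{2\pi r}{\log K}\|f^-\|_{L^2(\nu)}\|f^+\|_{L^2(\nu)}.
\]
Now let $\mathcal H^-$ and $\mathcal H^+$ be the spaces of all such functions of the past part at $t$ and of the future part at $t+s$. Different levels are orthogonal, and no cluster from a batch with $s_i<s$ has both parts non-empty. So the product of the orthogonal projections onto $\mathcal H^-$ and $\mathcal H^+$ has norm at most
\[
\varrho(s):=\sup_{i:\,s_i\ge s}\frac{2\pi r_i}{\log K_i}\le\min\{g(s),1\}.
\]
By \cite[Theorem 1.1]{LP}, square-integrable functionals of a Poisson process satisfy
\[
\Cov[G,G']=\sum_{n\ge1}\frac1{n!}\int\mathcal T_nG\ \mathcal T_nG'\,d\nu^{\otimes n},
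\]
where $\mathcal T_nG(c_1,\dots,c_n)$ is the expectation of the iterated difference of $G$ under adding the points $c_1,\dots,c_n$. If $G$ is $\calF_t^-$-measurable, then $\mathcal T_nG\in(\mathcal H^-)^{\otimes n}$, and similarly for $\calF^+_{t+s}$. For such $G$ and $G'$, the $n$-th integral is thus at most $\varrho(s)^n\|\mathcal T_nG\|\|\mathcal T_nG'\|$ in absolute value. So the maximal correlation of $\calF_t^-$ and $\calF^+_{t+s}$ is at most $\varrho(s)$. In particular $\alpha\le\varrho\le g$, and $\varrho(s)\to0$ by \eqref{choice}.

\smallskip
{\it Fast journeys.} Fix $\eps\in(0,1)$. Let $E_k$ be the event that some level $k$ jump at a time in $(0,\eps\ell_k]$ maps $0$ beyond $\ell_k/4$. A cluster has at most one time in this interval. So the number of such jumps is Poisson, with mean $\frac14\cdot\frac{r+1}2\cdot\frac{\eps\ell_k}{T_k}\ge\frac\eps{8K}$. The $E_k$ are independent and each batch has $K$ levels, so almost surely infinitely many of them occur. By monotonicity, $X^0_{0,\lfloor\ell_k/4\rfloor}\le\eps\ell_k$ on $E_k$. Hence $\liminf_nX^0_{0,n}/n=0$ almost surely.

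\smallskip
{\it Finite speed.} Let $M_k(J)$ be the supremum, over starting points, of the displacement during a time interval $J$ when only levels up to $k$ are used. It is monotone and subadditive in $J$. We prove by induction that
\begin{equation}\label{speed}
\bbE[M_k((0,T_k])]\le v_kT_k,
\end{equation}
which is clear for $k=0$. Assume it for $k-1$, and let $Q$ be the supremum of $(M_{k-1}(J)-v_{k-1}|J|)_+$ over intervals $J\subseteq(0,T_k]$. Split $(0,T_k]$ into $rK^7\le K^8$ intervals of length $T_{k-1}$, and let $\zeta_1,\zeta_2,\dots$ be the values of $M_{k-1}$ on them. This sequence is stationary and $1$-dependent. The number of spans of level $k'<k$ meeting one such interval is Poisson with mean at most $2T_{k-1}/T_{k'}$, and the jumps of each such cluster total at most $T_{k'}$. So $\|\zeta_1\|_2\le3kT_{k-1}\le6KT_{k-1}$. By the induction hypothesis,
\[
Q\le4T_{k-1}+2\max_n\Big|\sum_{j\le n}(\zeta_j-\bbE[\zeta_j])\Big|.
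\]
Doob's inequality, applied separately to even and odd $j$, gives $\|Q\|_2\le CK^5T_{k-1}=C\ell_k/K$.

Let $N$ be the number of level $k$ spans meeting $(0,T_k]$, which is Poisson with mean at most $2$. Each level $k$ jump is dominated by the translation by $\ell_k$, which commutes with the flow of the lower levels. So we always have
\[
M_k((0,T_k])\le v_{k-1}T_k+Q+rN\ell_k.
\]
Let $E$ be the event that $Q<\ell_k/2$ and these $N$ spans are disjoint. Then $\bbP[E^c]\le C/\sqrt K$. On $E$, we follow the particle in the frame moving with speed $v_{k-1}$. In this frame it gains less than $\ell_k/2$ over any time interval in which no level $k$ jump moves it. At the start of a span (intersected with $(0,T_k]$), let $y_0$ be the first point of $\theta+\ell_k/2+\ell_k\bbZ$ not behind the particle. A jump of this cluster which moves the particle from a point below $y_0+\ell_k/2$ ends at or below $y_0$. So the particle stays below $y_0+\ell_k/2$ throughout the span, and gains at most $3\ell_k/2$ during it. Hence $M_k((0,T_k])\le v_{k-1}T_k+2(N+1)\ell_k$ on $E$. The two bounds and $r^4\le K$ yield
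\[
\bbE[M_k((0,T_k])]\le v_{k-1}T_k+C(1+rK^{-1/4})\ell_k\le v_{k-1}T_k+C_2\ell_k=v_kT_k,
\]
where we fix the absolute constant $C_2$. This proves \eqref{speed}.

The probability that a cluster of level above $k$ has a time in $(0,T_k]$ is at most $\sum_{k'>k}T_k/\ell_{k'}\le\frac14$. So \eqref{speed} and Markov's inequality give $\bbP[X^0_{0,8T_k}>T_k]\ge\frac12$ for all $k$. Theorem \ref{T1} now shows that $\limsup_nX^0_{0,n}/n=\mu\ge\frac18$ almost surely.
\end{proof}

\section{First Passage Percolation with Independent Updates}\label{S6}

In the percolation examples of \cite{ZZ}, all edges are refreshed simultaneously. Strong mixing allows each edge to have its own clock.

\begin{example}\label{E}
Give each edge $w$ of $\bbZ^d$ a speed $\xi_w^t\in[0,1]$ with a fixed non-degenerate law, and resample it at the times of a rate $1$ Poisson process, independently for different edges. A traveler entering $w$ at time $t$ leaves it at the first $u$ with $\int_t^u\xi^s_w\,ds=1$. For $e\in\bbZ^d\setminus\{0\}$, let $X^t_{m,n}$ be the least travel time from $me$ to $ne$ with departure at $t$. It is almost surely finite, and it is attained because each edge takes time at least $1$. Let $\calF^-_t$ and $\calF^+_t$ be generated by the speeds up to and from time $t$. Then (3) and (4) hold, and so do (1) and (6), because exit times are non-decreasing in entry times.

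Here $\phi\equiv1$. To see this, take a set $A$ with $p:=\bbP[\xi^0_w\in A]\in(0,1)$, and $N$ edges. Let $E$ be the event that all of them have speeds in $A$ at time $0$, and $F$ the event that a fraction at least $p+\frac12(1-p)e^{-s}$ of them do at time $s$. Then $\bbP[F|E]\to1$ and $\bbP[F]\to0$ as $N\to\infty$.

On the other hand, the environment is a product of stationary reversible Markov processes with spectral gap $1$. So it has spectral gap $1$ as well, and $\alpha(s)\le e^{-s}$. By Theorem \ref{T2}, $X^0_{0,n}/n$ converges almost surely to a finite constant. This includes dynamical percolation, where $\xi^t_w\in\{0,1\}$ and the travel times are unbounded, at any density in $(0,1)$.
\end{example}

\begin{thebibliography}{99}
\bibitem{Fre} D.~Freedman, \emph{Another note on the Borel--Cantelli lemma and the strong law, with the Poisson approximation as a by-product}, Ann. Probab. {\bf 1} (1973), 910--925.
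\end{thebibliography}

\end{document}
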